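\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect,nameinlink]{lipics-v2021}
\hideLIPIcs
\usepackage{tikz}
\usetikzlibrary{arrows}

\newcommand{\cl}{\ensuremath{\mathcal{L}}}
\newcommand{\I}{\ensuremath{\mathcal{I}}}
\renewcommand{\P}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\W}{\ensuremath{\mathsf{W[1]}}}
\newtheorem{problem}{Problem}

\title{Last-In Trees of Generic Search and Disjoint Intervals}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph algorithms}
\keywords{graph search, last-in tree, Generic Search, intermezzo problem}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
In the last-in tree of a graph search, the parent of a vertex is the neighbor that was visited most recently before it. Beisegel, Köhler, Ratajczak, Scheffler, and Strehler proved that recognizing the last-in trees of Generic Search is \NP-complete, even for rooted trees of height~5. We give a short proof of this theorem. It represents each occurrence of a literal by one interval of the search ordering, and it forces the intervals of each clause to cover a fixed vertex. The proof works for every height $h \geq 3$. This is best possible unless $\P = \NP$, as height~2 can be handled in linear time. The same covering argument yields the optimal height bound for the General Intermezzo problem on tree orders, and a short proof of the known lower bounds for the parameter width.
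\end{abstract}

\section{Introduction}

A search tree records only part of the order in which a graph was traversed. This paper is concerned with the reason why that order is hard to recover, even if the search is subject to no rule other than connectivity.

\subparagraph{Graph Searches.} \emph{Generic Search} (GS) may continue with any vertex that has a visited neighbor. Joining each vertex to the last neighbor visited before it gives the \emph{last-in tree}, or \emph{\cl-tree}, of the search~\cite{beisegel2021recognition}. For Depth First Search, these are the usual search trees, and they can be recognized in linear time~\cite{hagerup1985recognition,korach1989dfs}. Scheffler~\cite{scheffler2022recognition} asked for the complexity of recognizing the \cl-trees of GS. Beisegel, Köhler, Ratajczak, Scheffler, and Strehler~\cite{intermezzo} answered this question by showing that the problem is \NP-complete for rooted spanning trees of height~5. They conjectured that it becomes easy for height~2 and possibly also for height~3. Later work has considered more general search trees~\cite{krowiorz2026generalized} and \cl-trees with few or many leaves~\cite{beisegel2026kernels}, but we are not aware of a second proof of their theorem.

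\subparagraph{Total Ordering.} In the \emph{General Intermezzo problem}, we look for a linear order in which each given triple $(x,y,z)$ has $y$ before $z$ and $x$ not in between. It belongs to a family of problems classified by Guttmann and Maucher~\cite{guttmann2006variations}, and constraints of this form already occur in Papadimitriou's work on serializability~\cite{papadimitriou1979}. The pairs $(y,z)$ generate a partial order. In~\cite{intermezzo}, the problem is shown to be \NP-complete when this order is a tree of height~6. For the parameter width, that paper gives an \XP-algorithm, \W-hardness, and a lower bound under the Exponential Time Hypothesis.

\subparagraph{Interconnections.} Both problems can be read as problems of arranging intervals on a line under precedence and disjointness constraints. Golumbic and Shamir~\cite{golumbic1993} proved several problems of this type to be \NP-complete. Mathur, Pavlogiannis, and Viswanathan~\cite{mathur2020} obtained \W-hardness for a related problem on concurrent programs. They encode an independent set by critical sections that are all open at one distinguished event, and our reductions use the same principle. We do not rely on any of these hardness results.

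\subparagraph*{Our Contribution.} In \cref{sec:ltree}, we prove directly from SAT that the rooted \cl-tree recognition problem of GS is \NP-complete for every fixed height $h \geq 3$. The case $h=5$ is the theorem of~\cite{intermezzo}. From that paper we keep the observation that a non-tree edge separates two tree edges in the ordering, the edges between complementary occurrences of literals, and the use of one vertex as a threshold. The difference lies in the clauses. The reduction in~\cite{intermezzo} has a variable gadget and a clause gadget with 19 vertices, whose traversal depends on the number of false literals. Ours has no variable gadget, and a clause with three literals consists of three paths with three vertices each, together with four further edges. A single rule produces the search ordering. We also give a linear-time algorithm for height~2. Hence, the conjecture above holds for height~2 and, unless $\P=\NP$, fails for height~3.

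\Cref{sec:intermezzo} is not needed for the main theorem. There, we lower the height bound for the General Intermezzo problem from~6 to~3 and give a short proof of the lower bounds for the width.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. Let $T$ be a spanning tree of a graph $G$, rooted in~$r$. We write $p(v)$ for the parent of a vertex $v \neq r$. A \emph{leaf} is a vertex without children, and the \emph{height} of $T$ is the largest number of edges on a path from $r$ to a leaf. The elements of $E(G) \setminus E(T)$ are the \emph{non-tree edges}.

For a linear ordering $\sigma$, we write $u \prec_\sigma v$ if $u$ is to the left of $v$, and $u \preceq_\sigma v$ if we also allow $u=v$. An ordering of $V(G)$ is a \emph{GS ordering} if each vertex but the first has a neighbor to its left. It \emph{extends} $T$ if $p(v) \prec_\sigma v$ for all $v \neq r$. Clearly, an ordering that extends $T$ is a GS ordering starting in $r$.

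The \emph{height} and the \emph{width} of a partial order are the sizes of a largest chain and of a largest antichain, respectively. A \emph{cs-tree} is the ancestor order of a rooted tree, with the root as its minimum. Its height exceeds that of the tree by one, and its width is the number of leaves.

\section[Complexity of the L-tree Recognition Problem]{Complexity of the \cl-tree Recognition Problem}\label{sec:ltree}

\begin{definition}
The \emph{\cl-tree} of a GS ordering $\sigma$ of $G$ is the spanning tree that joins each vertex but the first to the rightmost of the neighbors to its left.
\end{definition}

\begin{problem}[Rooted \cl-Tree Recognition Problem of GS]~
\begin{description}
    \item[Instance:] A graph $G$ with a spanning tree $T$ rooted in $r$.
    \item[Question:] Does $G$ have a GS ordering that starts in $r$ and has the \cl-tree $T$?
\end{description}
\end{problem}

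\noindent We call such an ordering a \emph{realization}. In the \emph{unrooted} problem, the start vertex is not prescribed. Both problems are in \NP, with the ordering as a certificate.

Given an ordering $\sigma$ that extends $T$, we associate with every vertex $v \neq r$ the interval
\[
    I(v) := \{w \in V(G) \mid p(v) \prec_\sigma w \preceq_\sigma v\},
\]
and we set $I(r) := \emptyset$. These intervals characterize the realizations. The necessity of the following condition is the U-bend rule of~\cite{intermezzo}.

\begin{lemma}\label{lemma:intervals}
An ordering $\sigma$ is a realization if and only if it extends $T$ and $I(u) \cap I(v) = \emptyset$ for every non-tree edge $uv$.
\end{lemma}
\begin{proof}
In a realization, passing repeatedly to the rightmost left neighbor leads along $T$ to~$r$, so the rightmost left neighbor of each $v \neq r$ is $p(v)$. Hence, $\sigma$ is a realization if and only if it extends $T$ and no vertex $v$ has a neighbor in $I(v)$. Neither the parent nor a child of $v$ can lie in $I(v)$. Thus, the last condition says that $u \notin I(v)$ and $v \notin I(u)$ for every non-tree edge~$uv$. This is the same as $I(u) \cap I(v) = \emptyset$, since two intervals meet exactly if one of them contains the right end of the other.
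\end{proof}

In particular, a single non-tree edge can express that one vertex precedes another.

\begin{lemma}\label{lemma:precedence}
Let $\sigma$ extend $T$, let $x$ be a child of $r$, and let $y'$ be a child of a vertex $y \neq x$. Then $I(x) \cap I(y') = \emptyset$ if and only if $x \prec_\sigma y$.
\end{lemma}
\begin{proof}
The interval $I(x)$ reaches from the second position of $\sigma$ to $x$, while $I(y')$ begins directly after $y$.
\end{proof}

We now describe the reduction. Let $\I$ be an instance of SAT~\cite{gareyjohnson} with variables $X_1, \dots, X_n$ and at least one clause. We may assume that no clause is empty or contains a variable twice. We write each clause as the sequence $(o_1, \dots, o_k)$ of its \emph{occurrences} of literals, \emph{sorted by increasing index of the variable}. Two occurrences are \emph{complementary} if their literals are negations of each other.

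The tree $T(\I)$ has root $r$ and consists of the path $r - z - z'$ and of one path $r - a_o - b_o - c_o$ for every occurrence $o$. Its height is~3. Within a clause $(o_1, \dots, o_k)$, we abbreviate $a_{o_j}, b_{o_j}, c_{o_j}$ to $a_j, b_j, c_j$. The graph $G(\I)$ arises from $T(\I)$ by adding the following edges (see \cref{fig:clause}):
\begin{itemize}
    \item the edge $b_o b_{o'}$ for any two complementary occurrences $o$ and $o'$,
    \item the edges $z c_1,\ a_1 c_2,\ \dots,\ a_{k-1} c_k,\ a_k z'$ for every clause $(o_1, \dots, o_k)$.
\end{itemize}
By \cref{lemma:intervals,lemma:precedence}, an ordering $\sigma$ is a realization if and only if it extends $T(\I)$ and satisfies two conditions:
\begin{description}
    \item[(R1)] $I(b_o) \cap I(b_{o'}) = \emptyset$ for any two complementary occurrences $o$ and $o'$.
    \item[(R2)] For every clause, $z \prec_\sigma b_1$, $a_j \prec_\sigma b_{j+1}$ for $1 \leq j < k$, and $a_k \prec_\sigma z$.
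\end{description}

\begin{figure}
\centering
\begin{tikzpicture}[vertex/.style={inner sep=2pt,draw,circle},
                    tree/.style={lipicsYellow,very thick,-stealth'},scale=0.9]
    \small
    \node[vertex,label=90:$r$] (r) at (2.25,0) {};
    \node[vertex,label=180:$z$] (z) at (0,-1) {};
    \node[vertex,label=180:$z'$] (zz) at (0,-2) {};
    \draw[tree] (r) -- (z);
    \draw[tree] (z) -- (zz);
    \foreach \j in {1,2,3}{
        \node[vertex,label=0:$a_\j$] (a\j) at (1.5*\j,-1) {};
        \node[vertex,label=0:$b_\j$] (b\j) at (1.5*\j,-2) {};
        \node[vertex,label=0:$c_\j$] (c\j) at (1.5*\j,-3) {};
        \draw[tree] (r) -- (a\j);
        \draw[tree] (a\j) -- (b\j);
        \draw[tree] (b\j) -- (c\j);
    }
    \draw (z) -- (c1);
    \draw (a1) -- (c2);
    \draw (a2) -- (c3);
    \draw (a3) -- (zz);

    \draw[dashed] (10,-0.3) node[above] {$z$} -- (10,-3);
    \draw[very thick,|-|] (10.7,-1) node[above] {$a_1$} -- (11.7,-1) node[above] {$b_1$};
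    \draw[very thick,|-|] (7.4,-1.8) node[above=2pt] {$a_2$} -- (12.6,-1.8) node[above=2pt] {$b_2$};
    \draw[very thick,|-|] (8.3,-2.6) node[below=2pt] {$a_3$} -- (9.3,-2.6) node[below=2pt] {$b_3$};
\end{tikzpicture}
\caption{Left: a clause with three literals, with tree edges in yellow. The vertices $r$, $z$, and $z'$ are shared by all clauses. Right: the intervals of this clause in the proof of \cref{lemma:complete} if the second occurrence is selected.}\label{fig:clause}
\end{figure}

The purpose of (R2) is to make the intervals of each clause cover $z$.

\begin{lemma}\label{lemma:sound}
If there is a realization $\sigma$, then $\I$ is satisfiable.
\end{lemma}
\begin{proof}
Set a literal to true if it has an occurrence $o$ with $z \in I(b_o)$. By (R1), this never happens for both a literal and its negation. Give the remaining variables arbitrary values. In a clause $(o_1, \dots, o_k)$, let $j$ be the smallest index with $a_j \prec_\sigma z$. It exists since $a_k \prec_\sigma z$. If $j = 1$, then $z \prec_\sigma b_j$ by (R2). Otherwise, $z \prec_\sigma a_{j-1} \prec_\sigma b_j$. Thus, $z \in I(b_j)$ and the clause is satisfied.
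\end{proof}

For the converse, we treat the variables in a fixed order on both sides of $z$. This is the familiar way of avoiding deadlocks by ordering the resources~\cite{havender1968}.

\begin{lemma}\label{lemma:complete}
If $\I$ is satisfiable, then there is a realization.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and \emph{select} one true occurrence in each clause. Call the occurrences after it in the clause \emph{early} and those before it \emph{late}. For every variable $X_i$, we form two blocks:
\begin{itemize}
    \item $L_i$ lists the pairs $a_o, b_o$ of the early occurrences of $X_i$, one pair after another, and then the vertices $a_o$ of the selected occurrences of $X_i$.
    \item $R_i$ lists the vertices $b_o$ of the selected occurrences of $X_i$, and then the pairs $a_o, b_o$ of the late occurrences of $X_i$, one pair after another.
\end{itemize}
Let $\sigma$ be the sequence $r, L_1, \dots, L_n, z, R_1, \dots, R_n$, followed by the leaves of $T(\I)$ in any order. This ordering extends $T(\I)$.

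To check (R1), let $o$ and $o'$ be complementary occurrences of $X_i$. They are not both true, so one of them, say $o$, is not selected. Hence, $I(b_o) = \{b_o\}$. If $o'$ is not selected either, then $I(b_{o'}) = \{b_{o'}\}$. If $o'$ is selected, then $b_o$ lies in $L_i$ to the left of $a_{o'}$ or in $R_i$ to the right of~$b_{o'}$. In both cases, $b_o \notin I(b_{o'})$.

To check (R2), let $o_t$ be the selected occurrence of a clause $(o_1, \dots, o_k)$. Then $a_j \prec_\sigma z$ if and only if $j \geq t$, and $b_j \prec_\sigma z$ if and only if $j > t$. It follows that $z \prec_\sigma b_1$, that $a_k \prec_\sigma z$, and that $a_j$ and $b_{j+1}$ lie on the same side of $z$ for $1 \leq j < k$. On either side, the blocks are sorted by their variables, and the variable of $o_j$ has a smaller index than that of $o_{j+1}$. Therefore, $a_j \prec_\sigma b_{j+1}$.
\end{proof}

These two lemmas give the main theorem.

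\begin{theorem}\label{thm:main}
For every fixed $h \geq 3$, and in particular for $h = 5$, the rooted \cl-tree recognition problem of Generic Search is \NP-complete for spanning trees of height $h$.
\end{theorem}
\begin{proof}
The instance $(G(\I), T(\I))$ can be built in polynomial time, so \cref{lemma:sound,lemma:complete} settle the case $h = 3$. For $h > 3$, attach a new path with $h$ edges to $r$ in both the graph and the tree. This creates no non-tree edge, so the realizations are still described by (R1) and (R2). In \cref{lemma:complete}, we append the new path to the end of $\sigma$.
\end{proof}

The root can be removed from the input with the triangle gadget of~\cite{intermezzo}. We include the argument for completeness.

\begin{corollary}\label{cor:unrooted}
The unrooted \cl-tree recognition problem of Generic Search is \NP-complete.
\end{corollary}
\begin{proof}
Given a rooted instance $(G,T,r)$, add new vertices $x,y,y'$, the tree edges $rx$, $xy$, $xy'$, and the non-tree edge $yy'$. If the root of the new tree is neither $y$ nor $y'$, then both are children of $x$. Their intervals share the vertex directly after $x$, which \cref{lemma:intervals} forbids. So a realization of the new instance starts in $y$ or $y'$, and by \cref{lemma:intervals} its restriction to $V(G)$ is a realization of $(G,T,r)$. Conversely, putting $y,x,y'$ in front of a realization of $(G,T,r)$ gives a realization of the new instance.
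\end{proof}

The bound on the height in \cref{thm:main} cannot be lowered unless $\P = \NP$.

\begin{theorem}\label{thm:height2}
The rooted \cl-tree recognition problem of Generic Search can be solved in linear time for spanning trees of height at most $2$.
\end{theorem}
\begin{proof}
We use \cref{lemma:intervals}. Non-tree edges at $r$ impose no condition. If a non-tree edge joins two siblings, then their intervals always meet and we reject. Otherwise, we form a digraph on the children of $r$, with an arc $(x,y)$ whenever a non-tree edge joins $x$ to a child of $y$. By \cref{lemma:precedence}, each arc forces $x \prec_\sigma y$, so we reject if there is a directed cycle.

If there is none, we list $r$ and then its children in topological order, each directly followed by its own children. By \cref{lemma:precedence}, the edges that gave rise to arcs have disjoint intervals. Every remaining non-tree edge joins a child of $x$ to a child of $y$, for distinct children $x,y$ of~$r$. The two intervals contain only children of $x$ and only children of $y$, respectively, so they are disjoint as well.
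\end{proof}

\section{The Intermezzo Problem}\label{sec:intermezzo}

We turn to the ordering problem, in the form considered in~\cite{intermezzo}.

\begin{problem}[General Intermezzo Problem]~
\begin{description}
    \item[Instance:] A finite set $A$ and a set $C$ of triples, each with three distinct entries from $A$.
    \item[Question:] Does $A$ have an ordering $\sigma$ in which every $(x,y,z) \in C$ satisfies $x \prec_\sigma y \prec_\sigma z$ or $y \prec_\sigma z \prec_\sigma x$?
\end{description}
\end{problem}

\noindent Let $\pi(C)$ be the reflexive and transitive closure of the pairs $(y,z)$ with $(x,y,z) \in C$. Every solution is a linear extension of $\pi(C)$.

\subsection{CS-trees of Bounded Height}

The leaves of $T(\I)$ only serve to express (R2). Triples can do this without them.

\begin{theorem}\label{thm:intermezzo}
The General Intermezzo problem for instances where $\pi(C)$ is a cs-tree of fixed height $h$ is \NP-complete if $h \geq 3$ and solvable in polynomial time if $h \leq 2$.
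\end{theorem}
\begin{proof}
Membership in \NP{} is clear. Let $A$ consist of $r$, $z$, and all vertices $a_o$ and $b_o$ of $T(\I)$. The set $C$ contains
\begin{itemize}
    \item the triple $(r, a_o, b_o)$ for every occurrence $o$,
    \item the triple $(b_{o'}, a_o, b_o)$ for every ordered pair $(o,o')$ of complementary occurrences,
    \item the triple $(y, r, x)$ for every relation $x \prec_\sigma y$ demanded by (R2).
\end{itemize}
In the last item, $x$ ranges over all children of $r$. Hence, $\pi(C)$ is the ancestor order of $T(\I)$ restricted to $A$, a cs-tree of height~3. Its linear extensions start in $r$ and satisfy the triples of the first kind. For these orderings, the other two kinds express (R1) and (R2), respectively. Deleting or appending the leaves of $T(\I)$ does not affect these conditions. By \cref{lemma:sound,lemma:complete}, there is a solution if and only if $\I$ is satisfiable. For $h > 3$, add elements $y_1, \dots, y_{h-1}$, the triple $(y_2, r, y_1)$, and the triples $(r, y_i, y_{i+1})$ for $1 \leq i \leq h-2$. These elements can be appended to any solution.

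If $h \leq 2$, then the middle entry of every triple is the minimum $r$ of $\pi(C)$. In a linear extension, a triple $(y,r,x)$ just says that $x$ precedes $y$, so topological sorting decides the instance.
\end{proof}

\subsection{CS-trees of Bounded Width}

If the height is not restricted, then the intervals that have to cover $z$ can be placed along a single path. This gives a short proof of the parameterized lower bounds of~\cite{intermezzo}. We reduce from the following problem.

\begin{problem}[Multicolored Independent Set Problem]~
\begin{description}
    \item[Instance:] A graph $H$ and a partition of $V(H)$ into non-empty sets $V_1, \dots, V_k$.
    \item[Question:] Does $H$ have an independent set with one vertex from each $V_i$?
\end{description}
\end{problem}

\noindent This is the Multicolored Clique problem in the complement of $H$. It is \W-hard for the parameter~$k$ and, under the Exponential Time Hypothesis, it cannot be solved in time $f(k) \cdot |V(H)|^{o(k)}$ for any computable function $f$ (see~\cite[Chapters~13 and~14]{cygan2015param}).

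Write $V_i = \{v^i_1, \dots, v^i_{q_i}\}$. The tree $T$ has root $r$ and consists of the path $r - z - z'$ and, for each $i \in \{1, \dots, k\}$, the path
\[
    P_i \colon\quad r - u^i_1 - v^i_1 - u^i_2 - v^i_2 - \dots - u^i_{q_i} - v^i_{q_i} - w^i.
\]
It has $2|V(H)| + k + 3$ vertices and $k+1$ leaves. The non-tree edges of $G$ are the edges of $H$, all edges $z' u^i_j$, and all edges $z w^i$.

\begin{lemma}\label{lemma:width}
The instance $(G,T,r)$ has a realization if and only if $H$ has an independent set with one vertex from each $V_i$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a realization. By \cref{lemma:intervals,lemma:precedence}, the edge $zw^i$ forces $z \prec_\sigma v^i_{q_i}$. Hence, $P_i$ contains a vertex $x_i \neq w^i$ with $p(x_i) \prec_\sigma z \prec_\sigma x_i$. The vertex directly after $z$ lies in both $I(x_i)$ and $I(z')$. So $x_i$ is not adjacent to $z'$, which means that $x_i \in V_i$. As all intervals $I(x_i)$ contain $z$, the set $\{x_1, \dots, x_k\}$ is independent in $H$.

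Conversely, let $\{x_1, \dots, x_k\}$ be independent with $x_i \in V_i$. Let $S_i$ be the part of $P_i$ strictly between $r$ and $p(x_i)$, and let $S'_i$ be the part after $x_i$. The ordering
\[
    \sigma := (r,\ S_1, \dots, S_k,\ p(x_1), \dots, p(x_k),\ z,\ z',\ x_1, \dots, x_k,\ S'_1, \dots, S'_k)
\]
extends $T$. Each $v \in V(H) \setminus \{x_1, \dots, x_k\}$ has $I(v) = \{v\}$ and lies outside all intervals $I(x_i)$. Every edge of $H$ has such an endpoint, so its two intervals are disjoint. The same holds for the edges $z'u^i_j$, since $I(z') = \{z'\}$ and $x_i$ is the only vertex of $P_i$ whose interval contains $z'$. It also holds for the edges $zw^i$, by \cref{lemma:precedence} and since $z \prec_\sigma x_i \preceq_\sigma v^i_{q_i}$. By \cref{lemma:intervals}, $\sigma$ is a realization.
\end{proof}

\begin{theorem}[Beisegel et al.~\cite{intermezzo}]\label{thm:width}
The following problems are \W-hard for the parameter~$k$:
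\begin{enumerate}
    \item the rooted and the unrooted \cl-tree recognition problem of Generic Search for spanning trees with $k$ leaves,
    \item the General Intermezzo problem for instances where $\pi(C)$ is a cs-tree of width $k$.
\end{enumerate}
Under the Exponential Time Hypothesis, none of them can be solved in time $f(k) \cdot n^{o(k)}$ for a computable function $f$, where $n$ is the number of vertices or elements.
\end{theorem}
\begin{proof}
The rooted case follows from \cref{lemma:width}. The gadget of \cref{cor:unrooted} adds only two vertices of degree one to the tree, which gives the unrooted case.

For the second item, we translate $(G,T,r)$ as in~\cite{intermezzo}. Let $A := V(G) \cup \{s\}$ for a new element~$s$. The set $C$ contains $(z,s,r)$ and, for every $v \in V(G) \setminus \{r\}$, the triple $(s,p(v),v)$ as well as a triple $(x,p(v),v)$ for each non-tree edge $xv$. Then $\pi(C)$ is the ancestor order of $T$ with the new minimum $s$, a cs-tree whose width is the number of leaves of $T$. Its linear extensions satisfy all triples that contain $s$, and a triple $(x,p(v),v)$ says that $x \notin I(v)$. By \cref{lemma:intervals}, the solutions are exactly the realizations preceded by $s$.
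\end{proof}

\section{Conclusion}

A non-tree edge demands that two intervals of the search ordering are disjoint. The intervals that contain a fixed vertex therefore describe a conflict-free choice, and it remains to force each clause or color class to take part in this choice. Doing so with many short paths gives \NP-completeness for height~3, and doing so with few long paths gives \W-hardness for the number of leaves.

This determines the complexity of the rooted \cl-tree recognition problem of GS, and of the General Intermezzo problem on cs-trees, for every fixed height. We have not addressed the questions of~\cite{intermezzo} on bipartite graphs, on threshold graphs, and on the variant of the Intermezzo problem with pairwise disjoint triples.

\end{document}
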